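# How many vertices does a kernel need? Tight bounds for Edge Dominating Set and a subquadratic kernel for Feedback Vertex Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edge Dominating Set has a kernel with $O(k^2)$ vertices and $O(k^3)$ edges, due to Xiao, Kloks and Poon. Assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, we determine the optimal exponents. The cubic size is optimal, and so is the quadratic number of vertices if the parameter may not increase. If the parameter may increase, as the standard definition allows, the optimal vertex exponent for randomized kernels is $3/2$. We determine the whole tradeoff between these two cases. We also give deterministic kernels with $O(k^{5/3+\varepsilon})$ vertices for both Edge Dominating Set and Feedback Vertex Set.

## 1. Introduction

Edge Dominating Set (EDS) asks whether a graph $G$ has at most $k$ edges whose endpoints cover all edges. Equivalently, it asks for a maximal matching of size at most $k$ [22]. Feedback Vertex Set (FVS) asks whether at most $k$ vertices meet all cycles.

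A *kernel* is a polynomial-time map from $(G,k)$ to an equivalent instance $(G',k')$ of the same problem, with $|G'|+k'$ bounded in terms of $k$ [9]. A *compression* may output an instance of any language. We write $n'=|V(G')|$, and $\tilde O$ hides polylogarithmic factors.

### Previous results

For EDS, Prieto [18] and Fernau [8] gave kernels with $O(k^2)$ vertices. Xiao, Kloks and Poon [21] obtained $2k^2+2k$ vertices and $O(k^3)$ edges, and Hagerup [12] improved the constants. The running time of [21] has since been improved to $O^*(2.2351^k)$ [14], and to subexponential time given subexponential SAT algorithms [16]. To our knowledge, neither kernel exponent has been improved, and no superquadratic lower bound on the kernel size was known.

For FVS, Thomassé [20] gave a kernel with $4k^2$ vertices. Iwata [15] obtained $2k^2+k$ vertices and $4k^2$ edges. The exponent for edges is optimal unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [6]. Whether $O(k^{2-\varepsilon})$ vertices suffice is a long-standing question.

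Sheng and Xiao [19] recently answered the analogous question for $d$-Hitting Set by re-encoding the instance and letting the parameter grow. Our upper bounds share that general strategy. Their theorem concerns constraints of bounded size and does not cover the matching and acyclicity conditions that arise here.

### New results

**Theorem 1.** *Assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$ and let $\varepsilon>0$. EDS has no compression to $O(k^{3-\varepsilon})$ bits, even on bipartite graphs and even with two-sided error $1/3$. Consequently, no deterministic or randomized kernel guarantees any one of the following:*

1. *$O(k^{3-\varepsilon})$ edges;*
2. *$n'k'=O(k^{3-\varepsilon})$;*
3. *$n'=O(k^{3/2-\varepsilon})$;*
4. *$k'=O(k^{1-\varepsilon})$.*

By item 2, a kernel with $k'=O(k)$ cannot have $O(k^{2-\varepsilon})$ vertices. Among such kernels, both exponents of [21] are therefore optimal. Item 3 rules out a linear-vertex kernel with no restriction on $k'$. The next theorem matches these bounds.

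**Theorem 2.** *For every $1\le s\le\sqrt k$, EDS has a randomized kernel with $\tilde O(k^2/s)$ vertices and parameter $\tilde O(ks)$. No-instances always map to no-instances, and yes-instances map to yes-instances with probability at least $1-1/k$. In particular, $\tilde O(k^{3/2})$ vertices suffice.*

**Corollary.** *Assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$ and let $\alpha\ge\beta\ge0$ be rational. EDS has a randomized kernel with $\tilde O(k^\alpha)$ vertices and parameter $\tilde O(k^\beta)$ if and only if*
$$\beta\ge1\quad\text{and}\quad\alpha+\beta\ge3.$$

Necessity follows from items 2 and 4 of Theorem 1. For sufficiency, take $s=k^{\min(\beta-1,\,1/2)}$.

**Theorem 3.** *For every $\varepsilon>0$, EDS has a deterministic kernel with $O(k^{5/3+\varepsilon})$ vertices.*

**Theorem 4.** *For every $\varepsilon>0$, FVS has a deterministic kernel with $O(k^{5/3+\varepsilon})$ vertices.*

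The kernels in Theorems 2–4 save vertices rather than bits, and they increase the parameter. Our EDS kernels output bipartite graphs. Hence Theorems 1–3 also hold for Matrix Domination, which is EDS on bipartite graphs.

## 2. Tools

We assume that $k$ exceeds a suitable constant, since otherwise brute force applies.

A *term* is a conjunction of literals. A *choice* is a disjunction of terms, and a *system* is a conjunction of choices. The *weight* of a system is its number of variables plus its number of term occurrences. **The lengths of the terms are not counted.**

For example, an implication $\ell\Rightarrow\ell_1\wedge\dots\wedge\ell_r$ is a choice with two terms. A *register* is a sequence of variables, and a single term can write any fixed string into a register.

We use three published results.

**Fact A (quasilinear Cook theorem [3, 10]).** Fix a RAM algorithm with $O(\log N)$-bit words that runs in time $\tilde O(N)$ on $N$-bit inputs. In time polynomial in $N$ one can construct a 3-CNF with $\tilde O(N)$ variables and clauses whose satisfying assignments project exactly onto the accepted inputs.

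Thus a system can impose any condition that a quasilinear-time *verifier* checks on $N$ variables and hard-wired bits, at additional weight $\tilde O(N)$.

**Fact B (explicit expanders [11] and Hall's theorem).** Fix $\varepsilon>0$. Given $N$ items and $K\le N$, one can construct in time polynomial in $N$ a set of $K^{1+\varepsilon}\log^{O(1)}N$ *slots*, and $\log^{O(1)}N$ *allowed* slots for each item, such that any set of at most $K$ items can be assigned distinct allowed slots.

If $N<K$, we add dummy items. Using expanders to read many records at once is the idea behind batch codes [13].

**Fact C (Drucker [7]; see [4, Theorem 1]).** Let $L,L'$ be languages and $\delta>0$. Suppose a randomized polynomial-time algorithm maps any $m$ strings of length $n$ to a string of length at most $m^{1-\delta}n^{O(1)}$. Suppose that, with probability at least $2/3$, the output is in $L'$ exactly when some input is in $L$. Then $L\in\mathsf{coNP/poly}$.

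### Switched matching

Both bounds for EDS pass through one intermediate problem. A *switched matching* instance consists of a system $\Phi$ and a bipartite graph between *demands* $D$ and *supplies* $A$.

- Each demand has a set of literals, and is *active* if at least one of them is true.
- Each supply has one literal, and is *open* if that literal is true and *closed* otherwise.

The question is whether $\Phi$ has a satisfying assignment under which the active demands can be matched to distinct open supplies. The *weight* of the instance is $\kappa=\operatorname{weight}(\Phi)+|A|$. Demands do not contribute to it.

**Lemma 5.** *Switched matching reduces in polynomial time to EDS on a bipartite graph with $|D|+O(\kappa)$ vertices and parameter $O(\kappa)$.*

*Proof.* We may assume that every choice has a term. For each variable $x$, add the choice $x\vee\neg x$, a new supply $a_x$, and two new demands $d_x,d_{\neg x}$ adjacent only to $a_x$. For each original supply $a$, add a demand $d_a$ adjacent only to $a$.

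For a term $q$, let $D(q)$ contain the following for every literal $\ell$ of $q$:

- the demand $d_\ell$;
- all original demands activated by $\ell$;
- all $d_a$ such that the literal of $a$ is $\neg\ell$.

We claim that the instance is positive if and only if

$(*)$ one can pick a term from each choice so that the union of the sets $D(q)$ can be matched into the supplies, ignoring whether they are open.

If all picked terms are true under an assignment, this union consists exactly of the $d_\ell$ for true $\ell$, the active demands, and the $d_a$ for closed $a$. It is matchable exactly when the active demands can be matched to open supplies. This gives one direction.

Conversely, in $(*)$ the picks from the choices $x\vee\neg x$ define an assignment. Every picked term is true under it, because $d_x$ and $d_{\neg x}$ cannot both be matched. This proves the claim.

Now start from the extended bipartite graph. Add a vertex for each term occurrence $q$, adjacent to $D(q)$. For each choice with $r$ terms, add $r-1$ *guards* adjacent to those $r$ term vertices. Let $Q$ be the set of all supplies and guards, attach a leaf to each vertex of $Q$, and put $k'=|Q|$. The graph is bipartite, with the supplies, the terms and the leaves of guards on one side. The size bounds are immediate.

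Given $(*)$, take its matching, match the guards to the unpicked terms, and match unused supplies to their leaves. These $k'$ edges dominate all edges.

Conversely, the leaves force an edge dominating set to cover $Q$. Since $Q$ is independent, a solution with at most $k'$ edges has exactly one edge at each vertex of $Q$ and no other edges. Each choice therefore has an uncovered term $q$. All vertices of these sets $D(q)$ must be covered, necessarily by edges to distinct supplies. This gives $(*)$. ∎

## 3. The lower bound

*Proof of Theorem 1.* We give a weak composition in the sense of [5, 6]. Let $L$ be an NP-complete language. By repeating inputs, assume that we are given $t^3$ strings $w_{ijl}\in\{0,1\}^n$, with $i,j,l\in[t]$.

The system has the following variables and constraints.

- There are variables $x_i,y_j,z_l$. Three choices, with $t$ terms each, force exactly one variable of each kind to be true.
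- There are variables $v_1,\dots,v_n$. A Cook–Levin formula of size $n^{O(1)}$, with auxiliary variables, expresses $v\in L$.
- For $l\in[t]$, $r\in[n]$ and $\beta\in\{0,1\}$, a variable $o_{lr\beta}$ is constrained to equal $z_l\wedge(v_r=\beta)$.

There are supplies $a_{jr}$, open when $y_j$ is false, and supplies $b_{lr\beta}$, open when $o_{lr\beta}$ is true. There are demands $d_{ijr}$, active when $x_i$ is true, with neighborhoods
$$N(d_{ijr})=\{a_{jr}\}\cup\{\,b_{l,\,r,\,w_{ijl}[r]}:l\in[t]\,\}.$$

Suppose $x_i,y_j,z_l$ are true. Each active demand $d_{ij'r}$ with $j'\ne j$ can use $a_{j'r}$. The only possible open neighbor of $d_{ijr}$ is $b_{l,r,v_r}$, and it is a neighbor exactly when $v_r=w_{ijl}[r]$. So the required matching exists exactly when $v=w_{ijl}$. The instance is therefore positive if and only if some input string is in $L$.

Its weight is at most $t\,n^{O(1)}$, so Lemma 5 gives a bipartite EDS instance with $k\le t\,n^{O(1)}$. A compression to $O(k^{3-\varepsilon})$ bits would output at most $(t^3)^{1-\varepsilon/3}n^{O(1)}$ bits. By Fact C, $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

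For the consequences, we encode the output $(G',k')$ of a kernel. We may assume $1\le k'\le n'$, since otherwise it is trivial.

A graph with $m'$ edges needs $\tilde O(m')$ bits after isolated vertices are deleted, which gives item 1. Next compute a maximal matching of $G'$. If it has more than $2k'$ edges, the answer is no. Otherwise the adjacency rows of its at most $4k'$ endpoints describe $G'$ in $O(n'k')\le O(n'^2)$ bits, which gives items 2 and 3. Finally, applying the kernel of [21] gives $\tilde O(k'^3)$ bits, and hence item 4. ∎

## 4. Kernels for Edge Dominating Set

### 4.1 Certificates

Compute a maximal matching of $G$, and reject if it has more than $2k$ edges. Let $X$ be its set of endpoints and $I=V(G)\setminus X$. Then $|X|\le4k$ and $I$ is independent. Write $N_I(\cdot)=N(\cdot)\cap I$ and
$$B=\{x\in X:|N_I(x)|\le k\}.$$
There are at most $4k^2$ edges between $B$ and $I$. Only vertices of $X\cup N_I(B)$ will be used, so vertex names have $O(\log k)$ bits.

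A *certificate* is a partition $X=Z\sqcup P\sqcup W$, with $Z\subseteq B$ independent and $|P|\le k$, together with an injection
$$f:W\cup N_I(Z)\to P\qquad\text{with } f(v)\in N(v)\text{ for all }v.$$
Call $Z\subseteq B$ *feasible* if $|N_I(Z)|\le k$. The set $Z$ of a certificate is feasible.

**Lemma 6.** *$(G,k)$ is a yes-instance if and only if a certificate exists.*

*Proof.* Let $M$ be a maximal matching with at most $k$ edges. From each edge of $M$, put one endpoint that lies in $X$ into $P$. Let $Z=X\setminus V(M)$ and $W=X\setminus(Z\cup P)$. Then $Z$ is independent and $M$ matches $W\cup N_I(Z)$ into $P$. In particular $Z\subseteq B$.

Conversely, given a certificate, take for each $p\in P$ the edge to $f^{-1}(p)$ if that vertex exists, and any edge at $p$ otherwise. The endpoints of these edges include $P\cup W\cup N_I(Z)$, which is a vertex cover. ∎

### 4.2 Layouts

The adjacency matrix between $N_I(B)$ and $X$ has shape about $k^2\times k$. We cut it into tiles and rearrange them into a matrix that is closer to square. The tiles needed by one solution must remain usable simultaneously.

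A *layout* has two parts. The first is a set $U\subseteq I$ of *explicit* vertices. Given $U$, write
$$L(z)=N_I(z)\setminus U,\qquad L(Z)=\bigcup_{z\in Z}L(z),\qquad B^*=\{z\in B:L(z)\neq\emptyset\}.$$
The second is a list of *arrays*. Array $\sigma$ has $h_\sigma$ rows, $w_\sigma$ columns and a capacity $\ell_\sigma$. Each of its cells holds a possibly empty *block* $C\subseteq B^*$ with $\sum_{z\in C}|L(z)|\le\ell_\sigma$.

The layout *covers* $Z$ if one can select one cell from each array so that the selected blocks together contain $Z\cap B^*$.

**Lemma 7.** *From a layout of size polynomial in $k$, one can construct in polynomial time a switched matching instance with*
$$\text{weight }\ \tilde O\Big(k+\sum_\sigma(\ell_\sigma+kw_\sigma+h_\sigma w_\sigma)\Big)\quad\text{and at most}\quad 4k+|U|+\sum_\sigma h_\sigma\ell_\sigma\ \text{ demands}.$$
*If this instance is positive, so is $(G,k)$. If the layout covers the set $Z$ of some certificate, then this instance is positive.*

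*Proof.* For each cell of $\sigma$, with block $C$, fix a list of all pairs $(z,u)$ with $z\in C$ and $u\in L(z)$. Pad it with blanks to length $\ell_\sigma$.

*Variables.* For each $x\in X$, three variables indicate membership in $Z$, $P$ and $W$. Each array $\sigma$ has an indicator for each row, an indicator for each column, and $\ell_\sigma$ registers of $O(\log k)$ bits. It also has one choice with a term for each cell. That term sets exactly the cell's row and column indicators to true, and writes the cell's list into the registers.

*Supplies.* Each $x\in X$ has a copy $x^0$, and a copy $x^{\sigma,c}$ for each column $c$ of each array $\sigma$. Each register $(\sigma,j)$ has a *bypass* supply. Every supply is opened by its own new variable.

*Demands.* Each $v\in X\cup U$ has a demand $d_v$, adjacent to $x^0$ for all $x\in N(v)\cap X$. For $v\in X$, it is active when $v\in W$. For $v\in U$, it is active when some neighbor of $v$ is in $Z$.

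For each array $\sigma$, row $r$ and $j\in[\ell_\sigma]$, there is a demand $d_{\sigma rj}$, active when row $r$ is selected. It is adjacent to the bypass of register $(\sigma,j)$. In addition, for every column $c$ such that entry $j$ of cell $(r,c)$ is a pair $(z,u)$, it is adjacent to $x^{\sigma,c}$ for all $x\in N(u)$.

*Constraints.* For each $x\in X$, one implication says that if $x\in Z$, then no neighbor of $x$ is in $Z$. A verifier checks the following.

1. $Z,P,W$ partition $X$, with $Z\subseteq B$ and $|P|\le k$.
2. Each $x\in X$ has at most one open copy, and none if $x\notin P$. A copy $x^{\sigma,c}$ is open only if column $c$ of $\sigma$ is selected.
3. Every $z\in Z\cap B^*$ occurs in some register.
4. If a register holds $(z,u)$ with $z\in Z$, then some register with a closed bypass holds a pair with second entry $u$.

By sorting, these checks take quasilinear time in the number of variables. Fact A gives the stated weight.

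*Soundness.* Suppose the instance is positive, and let $u\in L(Z)$. By checks 3 and 4, $u$ occurs in a register $(\sigma,j)$ with a closed bypass; fix one such register. Let $(r,c)$ be the selected cell of $\sigma$. By check 2, the active demand $d_{\sigma rj}$ is matched to some $x^{\sigma,c}$, and so $x\in N(u)\cap P$. Put $f(u)=x$.

For $v\in W\cup(N_I(Z)\cap U)$, the demand $d_v$ is matched to some $x^0$; put $f(v)=x$. Different vertices use different demands, and each $x$ has at most one open copy. Hence $f$ is injective, and we have a certificate.

*Completeness.* Take a certificate and select cells that cover its set $Z$. For each $u\in L(Z)$, pick one register $(\sigma,j)$ containing $u$, close its bypass, and open $f(u)^{\sigma,c}$ for the selected column $c$. Open all other bypasses. For $v\in W\cup(N_I(Z)\cap U)$, open $f(v)^0$. Close all other copies. All constraints hold, and each active demand has its own open neighbor. ∎

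### 4.3 An optimal random layout

A feasible set $Z$ can contain many vertices with large sets $L(z)$, but only if those sets overlap heavily. We use this overlap to place such vertices in few blocks, by an idea akin to min-wise hashing [2].

*Proof of Theorem 2.* Changing $s$ by at most a factor of two, assume that it is a power of two with $2\le s\le\sqrt k$.

Put into $U$ every vertex of $I$ with more than $s$ neighbors in $B$. There are at most $4k^2/s$ of them. Then, while some $z\in B$ has $0<|L(z)|\le k/s$, add $L(z)$ to $U$. Each $z$ is used at most once, so in the end $|U|\le8k^2/s$.

Now $B^*$ is partitioned into the classes
$$B_w=\{z\in B^*: wk/s<|L(z)|\le2wk/s\},\qquad w=1,2,4,\dots,s/2.$$
Put $\lambda=\lceil2\log_2k\rceil+3$, $R=36\lambda$ and $h=\lceil5k/s^2\rceil\le6k/s^2$. For each $w$, put $m=s/w$ and do the following.

1. Mark each vertex of $L(B)$ independently with probability $p=\min(1,\lambda m/k)$.
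2. Each $z\in B_w$ takes a marked vertex of $L(z)$ as its *leader*, if there is one. Vertices with the same leader form a *cluster*. Leaders lie outside $U$, so clusters have at most $s$ members.
3. Merge whole clusters greedily into blocks of at most $2s$ members, all but the last having at least $s$. There are at most $4k/s+1\le hs$ blocks, and each block $C$ satisfies $\sum_{z\in C}|L(z)|\le4wk$.
4. Place the blocks in an $h\times s$ grid by a uniformly random injection. Cut the grid into $m$ strips of $w$ columns. Output $R$ identical copies of each strip as arrays of capacity $4wk$.

*Size.* The arrays of one class satisfy
$$\sum w_\sigma=Rs,\qquad \sum\ell_\sigma=4Rks,\qquad \sum h_\sigma w_\sigma\le6Rk,\qquad\sum h_\sigma\ell_\sigma\le24Rk^2/s.$$
There are $\log_2s$ classes. Lemmas 7 and 5 give parameter $\tilde O(ks)$ and $\tilde O(k^2/s+ks)=\tilde O(k^2/s)$ vertices. No-instances always map to no-instances.

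*Success probability.* Fix a feasible $Z$. We bound three kinds of bad event for each class.

(i) A given $z\in B_w$ has no leader. Since $|L(z)|>k/m$, this has probability at most $(1-p)^{k/m}\le2^{-\lambda}$.

(ii) $L(Z)$ contains at least $b=6\lambda m$ marked vertices. Since $|L(Z)|\le k$, this has probability at most
$$\binom kb p^b\le(ekp/b)^b\le(e/6)^b\le2^{-\lambda}.$$

(iii) Event (ii) does not occur, but a given strip receives at least $R$ blocks that meet $Z$. All leaders of members of $Z$ lie in $L(Z)$, so at most $b$ blocks meet $Z$. Any $R$ given blocks all land in the strip with probability at most $m^{-R}$. So this event has probability at most
$$\binom bRm^{-R}\le\Big(\frac{eb}{Rm}\Big)^R=(e/6)^R\le2^{-\lambda}.$$

Over all classes there are at most $4k+\log_2s+2s\le7k$ bad events, and $2^{-\lambda}\le1/(8k^2)$. With probability at least $1-1/k$, none occurs.

In that case every member of $Z\cap B^*$ lies in a block. The blocks of a strip that meet $Z$ can be selected in different copies of that strip, so the layout covers $Z$. Applying this to the set $Z$ of a certificate completes the proof. ∎

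### 4.4 A deterministic layout

*Proof of Theorem 3.* Put $q=\lceil k^{2/3}\rceil$ and start with $U=\emptyset$. While some $Y\subseteq B^*$ has $|L(Y)|<q|Y|$, add $L(Y)$ to $U$. Such a set is found, if it exists, as a Hall violator when matching $q$ copies of every $z\in B^*$ into $L(z)$.

The members of $Y$ then leave $B^*$, so in the end $|U|\le4kq$. Every feasible $Z$ now satisfies $|Z\cap B^*|\le k/q\le k^{1/3}$.

Apply Fact B to the items $B^*$ with $K=\lceil k^{1/3}\rceil$. This gives $M=\tilde O(k^{(1+\varepsilon)/3})$ slots. Let $n_\sigma$ be the number of items allowed in slot $\sigma$, so that $\sum n_\sigma=\tilde O(k)$. If $n_\sigma>0$, place these items as singleton blocks in a square array of side $\lceil\sqrt{n_\sigma}\rceil$ and capacity $k$.

By Fact B, this layout covers every feasible set. By Cauchy–Schwarz,
$$\sum_\sigma\lceil\sqrt{n_\sigma}\rceil\le2\sqrt{M\textstyle\sum_\sigma n_\sigma}=\tilde O(k^{2/3+\varepsilon/6}).$$
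Both quantities in Lemma 7 are therefore $\tilde O(k^{5/3+\varepsilon/6})$, and Lemma 5 finishes the proof. ∎

## 5. A subquadratic kernel for Feedback Vertex Set

We need two lemmas. The first uses the usual conflict graph of a formula. The second is a version of the known labeling schemes for lowest common ancestors [17].

**Lemma 8.** *Satisfiability of a system of weight $\kappa$ reduces in polynomial time to FVS on a simple graph with $O(\kappa)$ vertices.*

*Proof.* Delete self-contradictory terms, and reject if a choice becomes empty. Let $J$ have a vertex for each term occurrence. Join two vertices if they belong to the same choice or contain opposite literals. A system with $c$ choices is satisfiable exactly when the independence number $\alpha(J)$ is at least $c$.

Replace every vertex by two adjacent twins to obtain $J'$, so that $\alpha(J')=\alpha(J)$. An independent set of $J$ gives an induced matching of $J'$ on twice as many vertices. Conversely, forests are bipartite, so an induced forest of $J'$ has at most $2\alpha(J)$ vertices. Output $(J',\,2|V(J)|-2c)$. ∎

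**Lemma 9.** *The vertices of an $n$-vertex forest $F$ can be given $O(\log^2n)$-bit labels in polynomial time with the following property. From the labels of sets $S\subseteq R\subseteq V(F)$ alone, one can partition $R\setminus S$ according to the components of $F-S$ in time $|R|\log^{O(1)}n$.*

*Proof.* Join a new root to one vertex of each tree, and treat it as a member of $S$ and $R$. Number the vertices in preorder, always visiting a largest child subtree first.

Label $v$ by the set of its ancestors, including $v$. This set is a union of $O(\log n)$ intervals, since each step to a non-first child at least halves the subtree size. Its maximum is $v$. The label of the lowest common ancestor (lca) of two vertices is the intersection of their labels.

Sort $R$ and add the lcas of consecutive vertices. The resulting set $R^*$ is closed under lca. In the sorted order of $R^*$, the nearest proper ancestor of a non-root vertex within $R^*$ is its lca with its predecessor.

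These parent pointers define a tree on $R^*$. Its paths visit the same vertices of $R^*$ as the corresponding paths of the original tree. Delete $S$ from it and compute the components. ∎

We now prove Theorem 4. The system will read only a small part of the graph, and long implications will certify that the unread part creates no cycle.

### Preparation

Apply the kernel of [15]. This gives a multigraph with $O(k^2)$ vertices and edges and a budget $k_0\le k$. Compute a 2-approximate feedback vertex set $X$ [1], and reject if $|X|>2k$.

Subdivide every edge twice and call the result $G$. The optimum is unchanged, and some optimal solution avoids the subdivision vertices. Now $X$ is independent, and $F=G-X$ is a forest with $O(k^2)$ vertices. Label $F$ by Lemma 9.

A *port* is a vertex of $F$ with a neighbor in $X$. Each port is a subdivision vertex, is a leaf of $F$, and has exactly one neighbor in $X$, called its *owner*.

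Let $S$ be a vertex set without ports. Call a port *live* if its owner is not in $S$. Contracting the components of $F-S$ turns $G-S$ into a bipartite multigraph $H_S$, whose edges correspond to the live ports. The graph $G-S$ is acyclic exactly when $H_S$ is, where parallel edges count as a cycle.

Put $t=\lceil k^{1/3}\rceil$. Let $Y$ be the set of vertices of degree greater than $t$ in $F$. Then $|Y|=O(k^2/t)$, and $Y$ contains no port. The components of $F-Y$ are called *pieces*. For a port $v$, let $Y(v)$ be the set of vertices of $Y$ adjacent to its piece.

Partition $V(F)$ into $O(k^2/t)$ *pages* of at most $t$ vertices. Each page consists either of ports with one common owner, or of non-ports. Apply Fact B to the pages with $K=5k+kt$, obtaining $M=\tilde O(K^{1+\varepsilon})$ slots.

### The system

Each slot has a register of $\tilde O(t)$ bits and one choice. The choice has a term that writes a blank. It also has, for each page allowed in the slot, a term that writes the page's name and the labels of its vertices.

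A page, and each of its vertices, is *read* if the page appears in some slot. A live port that is not read is *hidden*.

Further variables hold a list $S$ of at most $k_0$ vertex names. For each $y\in Y$, they also hold a value $\tau(y)$, which is a vertex name or $\bot$. A verifier enforces the following definitions of auxiliary bits.

- For $x\in X$, the bit $s_x$ is true exactly when $x\in S$.
- For a page $\pi$ of ports, $h_\pi$ is true exactly when $\pi$ is unread and its owner is not in $S$.
- For $y\in Y$, the bit $g_{y,i,\beta}$ is true exactly when $y\in S$ or bit $i$ of $\tau(y)$ equals $\beta$.

The verifier checks that every member of $S$ is in $X$ or is a read non-port. Let $R$ consist of $Y$ and all read vertices. Using Lemma 9, the verifier partitions $R\setminus S$ into *classes* according to the components of $F-S$. It then checks two conditions.

**(C1)** The edges of $H_S$ given by read live ports form a forest.

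**(C2)** Within each class, $\tau$ is constant on the vertices of $Y$. It equals $\bot$ there if the class contains a read live port.

Finally, each page $\pi$ of ports has one implication with premise $h_\pi$. For every $v\in\pi$, its conclusion contains:

- $s_x$, for the owner $x$ of every other port in the piece of $v$;
- $g_{y,i,v_i}$, for every $y\in Y(v)$ and every bit $v_i$ of the name of $v$.

These implications say exactly that every hidden port $v$ satisfies the following.

**(C3)** No other port in the piece of $v$ is live.

**(C4)** $\tau(y)=v$ for every $y\in Y(v)\setminus S$.

The verifier's hard-wired data are $k_0$, $X$, the labels of $Y$, and the type and owner of each page. It runs in quasilinear time. By Fact A, the weight of the system is
$$\tilde O(k^2/t+Mt)=\tilde O(k^{5/3+4\varepsilon/3}).$$

### Soundness

Take a satisfying assignment. We claim that a hidden port $v$ is the only live port in its component of $F-S$.

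Suppose $v'$ is another. By (C3), it lies in a different piece, so the path from $v$ to $v'$ in $F-S$ meets $Y$. Let $y$ and $y'$ be its first and last vertices in $Y$. They lie in the same class, and $\tau(y)=v$ by (C4).

If $v'$ is read, then (C2) gives $\tau(y)=\bot$, a contradiction. If $v'$ is hidden, then (C4) gives $\tau(y')=v'\ne\tau(y)$, contradicting (C2). This proves the claim.

Hidden ports therefore give pendant edges of $H_S$. The remaining edges form a forest by (C1). So $S$ is a feedback vertex set of size at most $k_0$.

### Completeness

Let $S$ be a feedback vertex set of size at most $k_0$ without ports. Call a component of $F-S$ *crowded* if it contains at least two live ports.

Suppose there are $c$ crowded components, containing $e$ live ports in total. Since $H_S$ is a forest, $2c\le e\le c+|X|$. Hence $e\le2|X|\le4k$.

Call a live port *important* if it lies in a crowded component or in a piece that meets $S$. Vertices of pieces have degree at most $t$. Deleting $S$ therefore breaks the pieces that meet $S$ into at most $kt$ subtrees. Each such subtree lies in a crowded component or contains at most one live port. So there are at most $4k+kt$ important ports.

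Read exactly the pages that contain an important port or a vertex of $S$. There are at most $K$ of them, so they fit into distinct allowed slots.

A hidden port is not important, so it is the only live port in its component. For $y\in Y\setminus S$, put $\tau(y)=v$ if the component of $y$ contains a hidden port $v$. In all other cases put $\tau(y)=\bot$. Then (C1) and (C2) hold.

The piece of a hidden port $v$ avoids $S$. That piece and all of $Y(v)\setminus S$ therefore lie in the component of $v$, which gives (C3) and (C4). So the system is satisfiable.

Applying Lemma 8 and rescaling $\varepsilon$ proves Theorem 4. ∎

## 6. What remains open

For deterministic EDS kernels, the optimal vertex exponent lies between $3/2$ and $5/3$, assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. Derandomizing the layout of Section 4.3 would close this gap. For FVS, we do not know whether a near-linear number of vertices is possible, or whether a subquadratic number is possible with $k'\le k$.

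## References

1. V. Bafna, P. Berman, T. Fujito. A 2-approximation algorithm for the undirected feedback vertex set problem. *SIAM J. Discrete Math.* 12, 1999.
2. A. Broder. On the resemblance and containment of documents. *Compression and Complexity of Sequences*, 1997.
3. S. Cook. Short propositional formulas represent nondeterministic computations. *Inform. Process. Lett.* 26, 1988.
4. H. Dell. AND-compression of NP-complete problems: streamlined proof and minor observations. *Algorithmica* 75, 2016. arXiv:1405.4472.
5. H. Dell, D. Marx. Kernelization of packing problems. *SODA*, 2012.
6. H. Dell, D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM* 61, 2014.
7. A. Drucker. New limits to classical and quantum instance compression. *SIAM J. Comput.* 44, 2015.
8. H. Fernau. Edge dominating set: efficient enumeration-based exact algorithms. *IWPEC*, 2006.
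9. F. Fomin, D. Lokshtanov, S. Saurabh, M. Zehavi. *Kernelization*. Cambridge University Press, 2019.
10. Y. Gurevich, S. Shelah. Nearly linear time. *Logic at Botik*, 1989.
11. V. Guruswami, C. Umans, S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes. *J. ACM* 56, 2009.
12. T. Hagerup. Kernels for edge dominating set: simpler or smaller. *MFCS*, 2012.
13. Y. Ishai, E. Kushilevitz, R. Ostrovsky, A. Sahai. Batch codes and their applications. *STOC*, 2004.
14. K. Iwaide, H. Nagamochi. An improved algorithm for parameterized edge dominating set problem. *J. Graph Algorithms Appl.* 20, 2016.
15. Y. Iwata. Linear-time kernelization for feedback vertex set. *ICALP*, 2017.
16. M. Kundu, F. Panolan, S. Saurabh, M. Zehavi. After ETH: canonical sparsification for set packing and covering. arXiv:2612.10660, 2026.
17. D. Peleg. Informative labeling schemes for graphs. *Theoret. Comput. Sci.* 340, 2005.
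18. E. Prieto. *Systematic Kernelization in FPT Algorithm Design*. PhD thesis, University of Newcastle, 2005.
19. Z. Sheng, M. Xiao. A near-linear element-kernel for $d$-Hitting Set. arXiv:2609.06512, 2026.
20. S. Thomassé. A $4k^2$ kernel for feedback vertex set. *ACM Trans. Algorithms* 6, 2010.
21. M. Xiao, T. Kloks, S.-H. Poon. New parameterized algorithms for edge dominating set. arXiv:1104.4160, 2011.
22. M. Yannakakis, F. Gavril. Edge dominating sets in graphs. *SIAM J. Appl. Math.* 38, 1980.
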